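# Finitely many ranks detect rational smoothness in every Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richmond and Slofstra asked whether every finitely generated Coxeter group has a constant $k$ such that each $k$-palindromic element is palindromic. We prove that it does. We also determine which Coxeter groups have infinitely many palindromic elements, and show that the length generating function of these elements is always rational. The proof develops the method of Barkley and Gaetz, which controls Bruhat intervals through the convex geometry of cover relations.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $b_i(w)$ be the number of elements of length $i$ in the Bruhat interval $[e,w]$. The element $w$ is **$k$-palindromic** if $b_i(w)=b_{\ell(w)-i}(w)$ for $0\le i<k$, and **palindromic** if this holds for all $i$. For Kac–Moody Weyl groups, $w$ is palindromic exactly when its Schubert variety is rationally smooth [C].

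Richmond and Slofstra [RS, §1] asked whether, for a given $W$, there is a $k$ such that every $k$-palindromic element is palindromic. The question is trivial for a single finite group. To my knowledge it has remained open in general, and the best previous results are these.

* For finite simply-laced groups of rank $r$, one can take $k=r-1$. Gaetz and Gao [GG1] proved this, sharpening a conjecture of Billey and Postnikov [BP].
* One can take $k=4$ if $W$ has no standard parabolic triangle subgroup $(2,b,c)$ with $b,c\ge3$ and $b<\infty$ [RS, Theorem 1.2]. For these groups, [RS] also decides when there are finitely many palindromic elements.
* Palindromic elements are classified in affine type $A$ by Billey and Crites [BC], and for affine Grassmannians by Billey and Mitchell [BM].

The proofs in [GG1] and [RS] use Billey–Postnikov decompositions. A palindromic element need not have a Grassmannian decomposition of this kind, already in type $\widetilde C_2$ [GG2].

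We answer the question in full. Write $P_{x,w}$ for the Kazhdan–Lusztig polynomials.

**Theorem A.** *For every Coxeter system $(W,S)$ with $S$ finite, there is a $k$ such that every $k$-palindromic element is palindromic. Equivalently, $P_{e,w}\equiv1\pmod{q^k}$ implies $P_{e,w}=1$.*

There are finitely many crystallographic Coxeter matrices of each rank, so for Kac–Moody groups $k$ depends only on the rank. For general Coxeter groups no bound in terms of the rank exists [RS, §4]. We do not give an explicit value of $k$.

**Theorem B.**

*(a) $W$ has infinitely many palindromic elements if and only if it has a standard parabolic subgroup of type $\widetilde A_{n-1}$ for some $n\ge2$.*

*(b) The reduced words of palindromic elements form a regular language, and $\sum_{w\text{ palindromic}}q^{\ell(w)}$ is a rational function.*

Call $J\subseteq S$ **affine** if $(W_J,J)$ is irreducible of affine type. A **coatom** of $w$ is an element covered by $w$ in Bruhat order.

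**Theorem C.** *For $X\subseteq W$, the following are equivalent.*

*(i) The number of coatoms is bounded on $X$.*

*(ii) Each element of $X$ is a length-additive product of a bounded number of factors, each of which is a simple reflection or lies in $W_J$ for an affine $J$.*

Since $[q]P_{e,w}$ is the number of coatoms minus $|\operatorname{supp}w|$, this refines the theorem of Barkley and Gaetz that, for irreducible $W$, the linear coefficients are bounded exactly in finite and affine type [BG, Theorem 1.3].

**Method.** We take two ideas from [BG]. The first is that few coatoms force few elements in each rank near the top of an interval. This leads to Theorem C. The second is to regard coatoms as extreme rays of the inversion cone, following Dyer, and to examine that cone along the strings $\beta+\mathbb Z\delta$. This shows that a 2-palindromic element uses each affine subgroup essentially once (§4). After identifying the long affine factors (§5), we bound the degree of $P_{e,w}$ (§6).

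## 2. Preliminaries

General background is in [BB]. "Bounded" means bounded in terms of $(W,S)$ unless stated otherwise. Put $\ell(x,w)=\ell(w)-\ell(x)$. A product is **reduced** if lengths add. Fix $L\ge1$ bounding the lengths of all elements of finite standard parabolic subgroups.

Let $V$ be the geometric representation, with form $B$, simple roots $\alpha_s$ and roots $\Phi$. Put
$$N(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\},\qquad E(w)=\{\beta\in\Phi^+:t_\beta w\lessdot w\}.$$
A product $uv$ is reduced if and only if $N(u^{-1})\cap N(v)=\varnothing$, and then $N(uv)=N(u)\sqcup uN(v)$. Every root in the cone generated by $N(w)$ belongs to $N(w)$.

The Demazure product $*$ is associative and satisfies $[e,u*v]=[e,u]\,[e,v]$. Each $x\le u*v$ is a reduced product $u'v'$ with $u'\le u$ and $v'\le v$.

In the Hecke algebra, with $T_s^2=(q-1)T_s+q$, put $C_w=\sum_xP_{x,w}T_x$. We use the following known results.

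**(F1)** The roots in $E(w)$ span exactly the extreme rays of the cone generated by $N(w)$ ([D2]; see [BG, Proposition 2.1]). The span of $N(w)$ has dimension $|\operatorname{supp}w|=b_1(w)$. Hence *$w$ is 2-palindromic if and only if $E(w)$ is linearly independent.*

**(F2)** In an affine group the number of coatoms is bounded. In any Coxeter group, $b_{i-1}(w)\le b_i(w)(b_i(w)-1)$ for $1\le i<\ell(w)$ [BG, Proposition 2.2 and Lemma 2.3]. Hence the number of $x\le w$ with $\ell(x,w)\le d$ is bounded in terms of $d$ and $|E(w)|$.

**(F3)** A positive root $\beta$ *dominates* a positive root $\gamma$ if $g\beta<0$ implies $g\gamma<0$ for all $g\in W$. This partial order has finitely many minimal elements, the *small roots*. The language of reduced words is regular, as is the language of lexicographically first reduced words ([BH]; [BB, Chapter 4]).

**(F4)** A finite-index subgroup of an irreducible, infinite, non-affine Coxeter group has trivial center [Q].

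**(F5)** The $P_{x,w}$ and the structure constants of the basis $(C_w)$ lie in $\mathbb N[q]$ [EW]. If $x\le u\le w$, then $P_{x,w}-P_{u,w}\in\mathbb N[q]$ [P].

**(F6)** Let $\operatorname{up}(x,w)$ count the reflections $t$ with $x<tx\le w$. For $x\le w$ we have $\operatorname{up}(x,w)\ge\ell(x,w)$ [D1]. Moreover, $P_{x,w}=1$ if and only if $\operatorname{up}(u,w)=\ell(u,w)$ for all $u\in[x,w]$. This is the Carrell–Peterson criterion [C], which holds in every Coxeter group by (F5).

The next lemma is due to Björner and Ekedahl [BE] in the crystallographic case.

**Lemma 2.1.** *An element $w$ is $k$-palindromic if and only if $P_{e,w}\equiv1\pmod{q^k}$. In that case $P_{x,w}=1$ for all $x\le w$ with $\ell(x,w)\le 2k$.*

*Proof.* By self-duality of the Kazhdan–Lusztig basis, $\sum_{x\le w}q^{\ell(x)}P_{x,w}$ is symmetric about degree $\ell(w)/2$. If $P_{e,w}=1$, then (F5) shows that $w$ is palindromic.

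Otherwise let $h$ be the least positive exponent in $P_{e,w}$, and put $F=\sum_{x\le w}q^{\ell(x)}(P_{x,w}-1)$. By (F5), each term of $F$ has degree $\ell(x)+i$ with $h\le i<\ell(x,w)/2$. So $F$ has lowest degree $h$ and highest degree less than $\ell(w)-h$. Thus $b_{\ell(w)-i}(w)-b_i(w)=[q^i]F$ for $i\le h$, which proves the equivalence. The last assertion follows from (F5) and the degree bound for $P_{x,w}$. ∎

**Lemma 2.2.** *If $w=u_1*\cdots*u_m$, then $C_{u_1}\cdots C_{u_m}=\sum_{x\le w}g_xC_x$ with $g_x\in\mathbb N[q]$ and $g_w\ne0$.*

*Proof.* The product is supported on $[e,w]$, so $g_w$ is its coefficient of $T_w$. This is positive at $q=1$, because $w=x_1\cdots x_m$ for some $x_i\le u_i$. The rest is (F5). ∎

## 3. Elements with few coatoms

Call $K\subseteq S$ **tame** if each of its components is of finite or affine type. Subsets of tame sets are tame.

**Proposition 3.1.** *Let $a,z,b$ be words. Suppose that the words $az^nb$, $n\ge0$, are reduced and have a bounded number of coatoms. Then $K=\operatorname{supp}z$ is tame.*

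*Proof.* We have $z^n\le az^nb$ with constant length difference. By (F2),

$(*)$ for each $d$, the number of $x\le z^n$ with $\ell(x,z^n)\le d$ is bounded independently of $n$.

We use the wall trees of Dranishnikov and Januszkiewicz [DJ]. By Selberg's lemma, $W_K$ has a torsion-free normal subgroup $\Gamma$ of finite index. If $t$ and $t'=gtg^{-1}$ are distinct reflections with $g\in\Gamma$, then $tt'=(tgt)g^{-1}\in\Gamma$ has infinite order. So their walls in the Davis complex are disjoint. Each of the finitely many $\Gamma$-orbits of walls therefore has a dual tree $\mathcal T$, on which $\Gamma$ acts. Let $o$ be the vertex containing the fundamental chamber. Counting separating walls gives
$$\ell(g)=\sum_{\mathcal T}d_{\mathcal T}(o,go)\qquad(g\in\Gamma).$$

Replace $z$ by a positive power lying in $\Gamma$. Since $\ell(z^n)=n\ell(z)$, we have $d_{\mathcal T}(o,z^no)=n\,d_{\mathcal T}(o,zo)$ in every tree. Thus either $z$ fixes $o$, or it translates along a line through $o$ with ends $\xi^+_{\mathcal T}\ne\xi^-_{\mathcal T}$. For trees of the second kind, let $\Gamma_{\mathcal T}$ be the stabilizer of $\xi^+_{\mathcal T}$, and put
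$$D_{\mathcal T}=\{u\in\Gamma:u\xi^+_{\mathcal T}=\xi^-_{\mathcal T}\}.$$
This set is empty or is a coset of $\Gamma_{\mathcal T}$ different from $\Gamma_{\mathcal T}$.

Suppose $u\in\Gamma$ lies in no $D_{\mathcal T}$. Rays toward distinct ends of a tree eventually follow the line joining those ends. Applying this to the points $z^{-i}o$ and $uz^jo$, we get a constant $c_u$ with
$$\ell(z^iuz^j)\ge(i+j)\ell(z)-c_u\qquad(i,j\ge0).$$
Every letter of $K$ occurs in $z$, so $u\le z^{\ell(u)}$. The elements $z^iuz^{n-i}$, $0\le i\le n$, therefore lie below $z^{n+\ell(u)}$, with length difference bounded independently of $n$. By $(*)$, two of them coincide when $n$ is large. Hence $u$ lies in the subgroup
$$H=\{u\in\Gamma:u\text{ commutes with some positive power of }z\}.$$

We have shown that $\Gamma=H\cup\bigcup D_{\mathcal T}$. Let $\Gamma'$ be the intersection of $\Gamma$ with those $\Gamma_{\mathcal T}$ that have finite index. It misses the corresponding $D_{\mathcal T}$, so it is covered by $H\cap\Gamma'$ and finitely many cosets of subgroups of infinite index. No group is a finite union of cosets of subgroups of infinite index [N]. So $H$ has finite index in $W_K$.

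In particular $H$ is finitely generated, and some $z^j$ with $j>0$ is central in $H$. Since $z^j$ has support $K$, its projection to each irreducible factor of $W_K$ is nontrivial. By (F4), each factor is finite or affine. ∎

**Proof of Theorem C.** The coatoms of $w$ correspond bijectively to the positions in a reduced word for $w$ whose deletion leaves a reduced word. Their number is therefore subadditive under reduced products, and (ii) implies (i) by (F2).

For the converse, fix $c$. The reduced words with more than $c$ deletable positions form a regular language: an automaton can guess $c+1$ positions and, for each one, run a copy of the automaton of (F3) that skips it. So the reduced words with at most $c$ deletable positions are accepted by a deterministic automaton, say with $\sigma$ states.

An accepted word cannot begin with $\sigma$ consecutive blocks that each have non-tame support. Otherwise two block boundaries would carry the same state, and repeating the segment between them would contradict Proposition 3.1.

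Now repeatedly cut off the shortest prefix with non-tame support. This divides an accepted word into at most $\sigma$ words of tame support and at most $\sigma$ single letters. An element with tame support is a reduced product of elements of the components of that support. The factors from finite components have length at most $L$. This proves (ii). ∎

## 4. Each affine subgroup is used once

Let $J$ be affine and let $V_J$ be the span of its simple roots. Let $\delta$ span the radical of $B|_{V_J}$, with all coefficients positive. Let $J^\perp$ consist of the elements of $S\setminus J$ commuting with all of $J$. Then
$$B(\alpha_s,\delta)\le0\quad\text{for all }s\in S,\qquad\text{with equality exactly for }s\in J\cup J^\perp.\tag{1}$$
The group $W_J$ fixes $\delta$. It acts as a Euclidean reflection group, with finite stabilizers, on $\mathbb E=\{f\in V_J^*:f(\delta)=1\}$.

**Lemma 4.1.** *If $y\in W_J$ is sufficiently long, then $E(y)$ contains two roots differing by a positive multiple of $\delta$.*

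*Proof.* The image of $\Phi_J$ in $V_J/\mathbb R\delta$ is a finite set of unit vectors. The roots over each such vector $\alpha$ form a progression with step $c_\alpha\delta$, where $c_\alpha>0$.

Let $\bar N$ be the image of $N(y)$, and let $n_\alpha$ count the roots of $N(y)$ over $\alpha\in\bar N$. Choose $o\in\mathbb E$ inside the fundamental alcove and put $v=o-yo$, a functional on $V_J/\mathbb R\delta$. A root $\beta$ over $\alpha$ lies in $N(y)$ exactly when $0<o(\beta)<v(\alpha)$. So $v$ is positive on $\bar N$, and $|n_\alpha-v(\alpha)/c_\alpha|\le1$.

Suppose $n_\alpha=1$ whenever $\alpha$ spans an extreme ray of the cone on $\bar N$. Then $v$ is bounded on these $\alpha$. There are finitely many possible sets $\bar N$, so $v$ is bounded on all of $\bar N$, and $\ell(y)=\sum n_\alpha$ is bounded.

For long $y$, some extreme $\alpha$ therefore has $n_\alpha\ge2$. The roots of $N(y)$ over $\alpha$ generate a two-dimensional face of the cone on $N(y)$. The first and last of them lie in $E(y)$ by (F1). ∎

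**Lemma 4.2.** *Let $a$ be minimal in $aW_J$ and let $b$ be minimal in $W_Jb$. Suppose $ayb$ is reduced for some $y\in W_J$. Then $axb$ is reduced for all $x\in W_J$ outside a finite set that does not depend on $a,b,y$.*

*Proof.* The products $ax$ and $xb$ are reduced, and neither $N(a^{-1})$ nor $N(b)$ meets $\Phi_J$. Suppose $axb$ is not reduced. Then
$$Y=N(a^{-1})\cap N(xb)=N(a^{-1})\cap xN(b)$$
is nonempty, and $x^{-1}Y=N((ax)^{-1})\cap N(b)$. Both sets are downward closed under dominance, and $x^{-1}$ is a dominance isomorphism between them. So if $\gamma$ is minimal in $Y$, both $\gamma$ and $\gamma'=x^{-1}\gamma$ are small roots.

Suppose $B(\gamma,\delta)=0$. Roots have connected support and $\gamma\notin\Phi_J$, so (1) shows that $\gamma$ is supported on $J^\perp$. Then $W_J$ fixes $\gamma$, and $\gamma\in N(a^{-1})\cap yN(b)$. This contradicts the reducedness of $ayb$.

Hence $B(\gamma,\cdot)/B(\gamma,\delta)$ is a point of $\mathbb E$, and $\gamma$ has finite stabilizer in $W_J$. By (F3) there are finitely many pairs $(\gamma,\gamma')$, and each allows finitely many $x$. ∎

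Fix $L_0\ge L$ such that, for every affine $J$, both lemmas apply to all elements of length at least $L_0$.

Let $w=pvp'$ be reduced, with $v\in W_J$. Write $p=ay'$ and $p'=y''b$, where $y',y''\in W_J$ and $a,b$ are minimal in their cosets. We call $y=y'vy''$ the **saturation** of $v$. The product $w=ayb$ is reduced.

**Lemma 4.3.** *In this situation, suppose $\ell(v)>L_0$.*

*(a) We have $aE(y)\subseteq E(w)$. In particular, if $w$ is 2-palindromic, so is $y$.*

*(b) If $x\le y$, $\ell(x)\ge L_0$ and $P_{axb,w}=1$, then $P_{x,y}=1$.*

*Proof.* (a) For $\beta\in E(y)$, Lemma 4.2 shows that $t_{a\beta}w=a(t_\beta y)b$ has length $\ell(w)-1$. The second assertion follows from (F1).

(b) For $u\in[x,y]$, the product $aub$ is reduced and lies in $[axb,w]$. Conjugating reflections by $a$ and applying (F6), we obtain
$$\ell(u,y)\le\operatorname{up}(u,y)\le\operatorname{up}(aub,w)=\ell(aub,w)=\ell(u,y).$$
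Now apply (F6) again. ∎

A **list** is a finite sequence in which each entry is either a simple reflection or an element of some $W_J$, *marked* by the affine set $J$. It is **admissible** if its marks are distinct.

**Proposition 4.4.** *Every 2-palindromic element $w$ is the reduced product of an admissible list of bounded size.*

*Proof.* The element $w$ has at most $|S|$ coatoms. By Theorem C it is the reduced product of a list of bounded size. Split each marked entry of length at most $L_0$ into simple reflections. Since $L_0\ge L$, each remaining marked entry has support equal to its mark.

By (F1), there is a linear functional $\phi$ equal to $1$ on $E(w)$, and $\phi$ is positive on $N(w)$. Suppose $w=pvp'$ is reduced, with $v\in W_J$ and $\ell(v)>L_0$. By Lemmas 4.1 and 4.3(a), the vector $p\delta=a\delta$ is a multiple of a difference of two elements of $E(w)$. Thus
$$\phi(p\delta)=0.\tag{2}$$

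Suppose two entries $v_1,v_2$ have the same mark $J$. Write $w=pv_1uv_2p'$, and let $s_1\cdots s_r$ be a reduced word for $u$. Telescoping gives
$$pv_1u\delta-p\delta=\sum_{j=1}^r-2B(\alpha_{s_j},\delta)\,\beta_j,\qquad \beta_j=pv_1s_1\cdots s_{j-1}\alpha_{s_j}\in N(w).$$
By (2), $\phi$ vanishes on the left side. By (1) and the positivity of $\phi(\beta_j)$, every $s_j$ lies in $J\cup J^\perp$.

Each entry between $v_1$ and $v_2$ has connected support, so it lies in $W_J$ or in $W_{J^\perp}$. Commute the entries of the second kind past $v_2$, and merge the others with $v_1$ and $v_2$ into one entry marked $J$. This shortens the list. Repeat until the list is admissible. ∎

## 5. Long elements of affine groups

### Twisted spirals

Fix $n\ge2$. Consider the bijections $f:\mathbb Z\to\mathbb Z$ with $f(i+n)=f(i)+n$, written by their windows $[f(1),\dots,f(n)]$. The *degree* of $f$ is $\frac1n\sum_{i=1}^n(f(i)-i)$. The elements of degree zero form the Coxeter group $\widetilde A_{n-1}$.

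Let $\pi(i)=i+1$. Length, Bruhat order, Demazure products and Kazhdan–Lusztig polynomials extend to all degrees as usual, with $\ell(\pi)=0$. The length of $f$ counts its *inversions*, the pairs $(i,j)$ with $1\le i\le n$, $i<j$ and $f(i)>f(j)$. These correspond to the roots in $N(f^{-1})$. Conjugation by $\pi$ and the *mirror* map $f\mapsto(i\mapsto-f(-i))$ are diagram automorphisms.

For $M\ge0$, put
$$\tau_M=[\,n+nM,\ n-1,\ \dots,\ 1\,],\qquad \ell(\tau_M)=\tbinom n2+(n-1)M.$$
A **twisted spiral** is an element $\pi^i\tau_M\pi^j$ of degree zero, or its mirror image. Up to conventions, these are the elements so named in [BC]. A *neighbor* of $f$ is an element $ft$ with $t$ a reflection.

**Lemma 5.1.**

*(a) The set $\Omega_M=\{f\le\tau_M\}$ consists of the elements of degree $M$ with positive window entries. Each has exactly $\ell(\tau_M)$ neighbors in $\Omega_M$. Hence twisted spirals are palindromic.*

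*(b) If $y=y'y''$ is a reduced factorization of a twisted spiral, then $y=y'*v*y^\sharp$ for a twisted spiral $y^\sharp$ and an element $v$ with $\ell(v)\le\binom n2+(n-1)\ell(y')$.*

*Proof.* (a) Write $f(i)=\bar f(i)+nm_i$ with $1\le\bar f(i)\le n$. The $S_n$-double coset of $f$ is given by the decreasing rearrangement of $(m_i)$, and Bruhat order on double cosets is dominance order. Since $\tau_M$ is the longest element of the double coset of $(M,0,\dots,0)$, the description of $\Omega_M$ follows.

The reflections exchanging the residue classes $i$ and $j$ swap $\bar f(i),\bar f(j)$ and replace $(m_i,m_j)$ by an arbitrary integer pair with the same sum. So $f$ has $\sum_{i<j}(m_i+m_j+1)=\ell(\tau_M)$ neighbors in $\Omega_M$. Exactly $\ell(f)$ of them lie below $f$. Apply (F6) and Lemma 2.1.

(b) After a diagram automorphism, $y=\tau_M\pi^{-M}$. Put $d=\min(M,\ell(y'))$. The inversions of $\tau_M^{-1}$ are the pairs $(i,j)$ with $i<j<n$ and the pairs $(i,n+kn)$ with $i<n$ and $0\le k\le M$. They include the inversions of $y'^{-1}$.

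If $(i,n+kn)$ is an inversion of $y'^{-1}$, so are the corresponding pairs for $0,\dots,k-1$. Thus $k\le d$. It follows that $N(y')\subseteq N(\tau_d\pi^{-d})$, so there is a reduced factorization $\tau_d\pi^{-d}=y'v$.

With $\theta=[1+n,2,\dots,n]$, the product $\tau_j=\tau_0\theta^j$ is reduced. Also $\tau_d*\tau_0=\tau_d$, because $\tau_d$ has a decreasing window. Hence $\tau_d*\tau_{M-d}=\tau_M$, and we can take $y^\sharp=\pi^d\tau_{M-d}\pi^{-M}$. ∎

### A local characterization

**Proposition 5.2.** *For each affine $J$ there is a $\nu$ with the following property. Suppose $y\in W_J$ is 2-palindromic, $\ell(y)\ge\nu$, and $P_{x,y}=1$ for all $x\le y$ with $\ell(x,y)\le\nu$. Then $J$ has type $\widetilde A_{n-1}$ for some $n$, and $y$ is a twisted spiral.*

*Proof.* Suppose there is a counterexample $y=y_\nu$ for every $\nu$. We let $\nu\to\infty$ and pass to subsequences freely.

**Step 1: the type and the direction.** Write $W_J=W_0\ltimes Q$, where $Q$ is the root lattice of a complex simple Lie algebra $\mathfrak g$ with Weyl group $W_0$. For dominant $\lambda\in Q$, let $w_\lambda$ be the longest element of the corresponding $W_0$-double coset. Its length is $\ell(w_0)+2\operatorname{ht}\lambda$. Lusztig's formula [Lu] states that
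$$P_{w_\mu,w_\lambda}(1)=\dim\mathcal V(\lambda)_\mu,$$
where $\mathcal V(\lambda)$ is the simple $\mathfrak g$-module of highest weight $\lambda$.

Define $\lambda=\lambda_\nu$ by $w_0*y*w_0=w_\lambda$. Lemma 2.2 at $q=1$ gives, for dominant $\mu$,
$$\dim\mathcal V(\lambda)_\mu\le\sum_{g,g'\in W_0}P_{gw_\mu g',\,y}(1).$$
Each summand is at most $1$ if $2\operatorname{ht}(\lambda-\mu)+2\ell(w_0)\le\nu$. Replacing a weight $\mu$ by its dominant conjugate preserves its multiplicity and does not increase $\operatorname{ht}(\lambda-\mu)$. So for each fixed $\eta\in Q$,
$$\dim\mathcal V(\lambda_\nu)_{\lambda_\nu-\eta}\le|W_0|^2\qquad\text{for large }\nu.\tag{3}$$

We may assume that each coordinate $\langle\lambda_\nu,\alpha_i^\vee\rangle$ is constant or tends to infinity. The set $D$ of indices of the second kind is nonempty, since $\ell(y)\to\infty$. Let $\Psi$ be the set of positive roots of $\mathfrak g$ whose support meets $D$.

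The module $\mathcal V(\lambda)$ is obtained from the Verma module, with highest weight vector $v_\lambda$, by imposing the relations $f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}v_\lambda=0$. The relations with $i\notin D$ give a parabolic Verma module. For large $\nu$, the relations with $i\in D$ do not affect the weight $\lambda-\eta$. By the Poincaré–Birkhoff–Witt theorem, the dimension in (3) is then at least the number of multisets in $\Psi$ with sum $\eta$.

It follows that $\Psi$ is linearly independent. Indeed, a linear relation would give two multisets with the same sum $\eta$, and hence at least $j+1$ multisets with sum $j\eta$ for every $j$.

Fix $i\in D$. Summing the simple roots along a path in the Dynkin diagram that starts at $i$ gives an element of $\Psi$. These sums form a basis, so they exhaust $\Psi$. The highest root belongs to $\Psi$, so $\mathfrak g$ has type $A_{n-1}$ and $i$ is an end node. Also $D=\{i\}$, because $\Psi$ contains only one simple root.

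Thus one window entry of $y$ becomes arbitrarily far above all the others, or arbitrarily far below them. After a diagram automorphism,
$$y(1)-y(j)\to+\infty\qquad(2\le j\le n).$$

**Step 2: a normal form.** The element $y^{-1}$ is 2-palindromic and has full support, so $E(y^{-1})$ is a basis of $V_J$. Normalize $\delta=\sum_{s\in J}\alpha_s$. By Lemma 4.1, the basis contains two roots $\beta$ and $\beta+M\delta$, with $M$ a positive integer.

The images modulo $\delta$ of $\beta$ and the other $n-2$ basis elements are linearly independent roots of $A_{n-1}$. They are therefore the edges of a spanning tree on $n$ vertices. Every root $\alpha$ of $A_{n-1}$ has coordinates in $\{0,\pm1\}$ with respect to them.

Consequently, the fiber over $\alpha$ of the cone on $E(y^{-1})$ is empty, a point, or a segment $\gamma+[0,M]\delta$ with $\gamma$ a root. By (F1), the number of roots of $N(y^{-1})$ over $\alpha$ is $0$, $1$ or $M+1$.

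For $\alpha=\varepsilon_1-\varepsilon_j$, these roots correspond to the inversions $(1,j+kn)$. There are $\lceil(y(1)-y(j))/n\rceil$ of them. By Step 1 this number equals $M+1$ for every $j\in\{2,\dots,n\}$, and $M\to\infty$. Multiplying $y$ on the left by a power of $\pi$, we obtain
$$y=[\,n+nM,\ y(2),\dots,y(n)\,],\qquad\{y(2),\dots,y(n)\}=\{1,\dots,n-1\}.$$
We may assume $M\ge n$. Put $\tau=\tau_M$. Then $y\le\tau$, and $\ell(y,\tau)$ counts the pairs $2\le i'<i\le n$ with $y(i')<y(i)$. Since we started with a counterexample, $\ell(y,\tau)\ge1$.

**Step 3: a singular point near the top.** Put $r_f(i,j)=\#\{p\ge i:f(p)\le j\}$. For elements of equal degree, $f\le g$ if and only if $r_f\le r_g$ everywhere. This is the mirror form of [BB, Theorem 8.3.7].

Let $R=\{2,\dots,n\}\times\{1,\dots,n-1\}$. The graphs of $y$ and $\tau$ agree outside the blocks $R+(kn,kn)$, and both restrict to permutation matrices inside each block. So $r_y=r_\tau$ outside these blocks. Hence for $f\in\Omega_M$,
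$$f\le y\iff r_f\le r_y\text{ on }R.\tag{4}$$
On $R$, the function $r_f$ counts only window positions $p$ with $f(p)<n$.

Let $Z=\{(i,j)\in R:r_y(i,j)=0\}$. The map $(i,j)\mapsto(y^{-1}(j),i)$ injects $Z$ into the set of pairs counted by $\ell(y,\tau)$. If $Z$ is nonempty, it contains $(n,1)$. In either case,
$$|Z\setminus\{(n,1)\}|<\ell(y,\tau).\tag{5}$$

Put $x=\pi^n\tau_{M-n}\in\Omega_M$. All its window entries exceed $n$, and $x(n)=n+1$. By (4), $x\le y$. Also $\ell(x,y)\le\ell(x,\tau)=n(n-1)$.

Let $f=xt\in\Omega_M$ be a neighbor of $x$ with $f\not\le y$. It differs from $x$ in two window entries, whose sum is unchanged and exceeds $2n$. So at most one window position $p$ has $f(p)\le n$. By (4), some $(i,j)\in R$ has $r_f(i,j)=1$ and $r_y(i,j)=0$. Then $p\ge i$ and $f(p)\le j$, so $(p,f(p))\in Z$.

The pair $(p,f(p))$ determines $t$. It is not $(n,1)$, because $f(p)\not\equiv x(p)\pmod n$. By (5) and Lemma 5.1(a), $x$ has more than $\ell(\tau)-\ell(y,\tau)=\ell(y)$ neighbors that are $\le y$.

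Thus $\operatorname{up}(x,y)>\ell(x,y)$, and $P_{x,y}\ne1$ by (F6). This is a contradiction once $\nu\ge n(n-1)$. ∎

## 6. Proof of Theorem A

Fix $\nu\ge2$ such that Proposition 5.2 holds for every affine $J\subseteq S$.

**Lemma 6.1.** *Let $w$ be $\nu$-palindromic. Suppose $w=pvp'$ is reduced, with $J$ affine, $v\in W_J$ and $\ell(v)>L_0+\nu$. Then $J$ has type $\widetilde A$, and the saturation $y$ of $v$ is a twisted spiral.*

*Proof.* By Lemma 4.3(a), $y$ is 2-palindromic. Let $x\le y$ with $\ell(x,y)\le\nu$. Lemma 4.2 gives $\ell(axb,w)\le\nu$, so $P_{axb,w}=1$ by Lemma 2.1. Then $P_{x,y}=1$ by Lemma 4.3(b). Apply Proposition 5.2. ∎

**Lemma 6.2.** *Let $J$ be affine, and let $(u_1,\dots,u_m)$ be a list with no entry marked $J$. If $x\in W_J$ and $x\le u_1*\cdots*u_m$, then $\ell(x)\le mL$.*

*Proof.* Write $x$ as a reduced product of elements $x_i\le u_i$. Each lies in $W_J$. If $u_i$ is marked $J'$, then $x_i\in W_{J\cap J'}$. This group is finite, because $J\ne J'$ and proper subsets of affine sets have finite type. So every $x_i$ has length at most $L$. ∎

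The saturations of different entries may overlap. We therefore pass from reduced products to Demazure products.

**Lemma 6.3.** *Every $\nu$-palindromic $w$ is the Demazure product of an admissible list of bounded size whose entries are all palindromic.*

*Proof.* Start with the list of Proposition 4.4 and process its marked entries from left to right. Write the current list as $(u_1,\dots,u_m)$, with $u_i$ the next marked entry, and put $p=u_1*\cdots*u_{i-1}$. We maintain three conditions:

* the list is admissible;
* $u_1,\dots,u_{i-1}$ are palindromic;
* $w=p\,u_i\cdots u_m$ is a reduced product.

If $\ell(u_i)\le L_0+\nu$, replace $u_i$ by the letters of a reduced word.

Otherwise, let $J$ be its mark, and write $w=ayb$, where $y=y'u_iy''$ is its saturation and $p=ay'$. By Lemma 6.1, $y$ is a twisted spiral. By Lemma 6.2, $\ell(y')\le mL$. Lemma 5.1 then gives
$$ay=a*y'*v*y^\sharp=p*v*y^\sharp,$$
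where $y^\sharp\in W_J$ is palindromic and $\ell(v)\le|S|^2+|S|mL$.

Since $b\le u_{i+1}\cdots u_m$, it is a reduced product $u'_{i+1}\cdots u'_m$ with $u'_j\le u_j$. Replace $u_i$ by the letters of a reduced word for $v$, followed by $y^\sharp$ with mark $J$. Replace each later $u_j$ by $u'_j$, keeping its mark and discarding identity entries. The three conditions still hold, because $w=(ay)b$ is reduced.

There are at most $2^{|S|}$ steps. After each step the new size is bounded in terms of the old size, so the final size is bounded. ∎

**Proof of Theorem A.** Let $w$ be $\nu$-palindromic, and write $w=u_1*\cdots*u_m$ as in Lemma 6.3, with $m\le m_0$ for a constant $m_0$.

Let $\operatorname{tr}$ denote the coefficient of $T_e$. It is a trace on the Hecke algebra, and $\operatorname{tr}(T_xT_{x'})=0$ unless $x'=x^{-1}$. Each $u_i$ is palindromic, so $C_{u_i}=\sum_{x\le u_i}T_x$. Lemma 2.2 gives
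$$\sum_{x\le w}g_xP_{e,x}=\operatorname{tr}(C_{u_1}\cdots C_{u_m})=\sum_{x_1\le u_1,\dots,x_m\le u_m}\operatorname{tr}(T_{x_1}\cdots T_{x_m}).\tag{6}$$

Consider a nonzero term on the right. By cyclicity, $T_{x_i^{-1}}$ occurs in $T_{x_{i+1}}\cdots T_{x_m}T_{x_1}\cdots T_{x_{i-1}}$. Hence
$$x_i^{-1}\le u_{i+1}*\cdots*u_m*u_1*\cdots*u_{i-1}.$$
If $u_i$ is marked, its mark occurs nowhere else, so Lemma 6.2 gives $\ell(x_i)\le mL$. If $u_i$ is unmarked, then $\ell(x_i)\le1$. The term therefore has degree at most $\sum_i\ell(x_i)\le m_0^2L$.

There is no cancellation on the left of (6), and $g_w\ne0$. Thus
$$\deg P_{e,w}\le m_0^2L\qquad\text{for every }\nu\text{-palindromic }w.$$
Take $k=\max(\nu,\,m_0^2L+1)$. If $w$ is $k$-palindromic, Lemma 2.1 forces $P_{e,w}=1$, and $w$ is palindromic. ∎

## 7. Proof of Theorem B

(a) A standard parabolic subgroup of type $\widetilde A_{n-1}$ contains infinitely many twisted spirals, and these are palindromic. Conversely, suppose there is no such subgroup, and let $w$ be palindromic. By Lemma 6.1, every entry of the list in Proposition 4.4 has length at most $L_0+\nu$. So $\ell(w)$ is bounded.

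(b) Fix a reduced word for $w$, and let $x\le w$ with $\ell(x,w)=i$. There is a unique sequence of positions $j_1<\dots<j_i$ whose successive deletion gives a reduced word at every stage and ends with a word for $x$. This is the unique increasing chain of Björner and Wachs [BB, §2.7].

For fixed $i$ and $c$, the condition $b_{\ell(w)-i}(w)\ge c$ is therefore regular. An automaton guesses $c$ distinct sequences and runs $ci$ copies of the reduced-word automaton.

The number $b_i(w)$ is at most $|S|^i$, and it depends only on which words of length $i$ occur as subwords. So $b_i(w)=c$ is also a regular condition. It follows that $k$-palindromicity is a regular condition on reduced words for each $k$. By Theorem A, so is palindromicity.

Intersecting with the language of lexicographically first reduced words gives a regular language with exactly one word for each palindromic element. Its length generating function is rational. ∎
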